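\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Rea}{Re}
\DeclareMathOperator{\Pen}{Pen}
\DeclareMathOperator{\prox}{prox}
\DeclareMathOperator{\Avg}{Avg}
\DeclareMathOperator{\rank}{rank}

\title{Critical multiplicative chaos is extremal for better than square root cancellation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $n$-th Fourier coefficient of the critical holomorphic multiplicative chaos is a sum of orthogonal terms, and its $L^1$ norm is smaller than its $L^2$ norm by a factor of order $(\log n)^{1/4}$. We show that no change of the phases of these terms gives a saving of larger order. Likewise, for a Steinhaus random multiplicative function $f$ we prove
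$\E|\sum_{n\le x}a(n)f(n)|\gg \sqrt x(\log\log x)^{-1/4}$, uniformly over all unimodular weights $a$. Together with Harper's upper bound, this determines the order of the smallest $L^1$ norm of a Dirichlet polynomial of length $x$ with unimodular coefficients.
\end{abstract}

\section{Introduction}

Let $(\mathcal N_k)_{k\ge1}$ be independent standard complex Gaussians. The Fourier coefficients $c_n$ of the holomorphic multiplicative chaos (HMC) with parameter $\theta$ are given by
\[
\sum_{n\ge0}c_nz^n=\exp\Big(\sqrt\theta\sum_{k\ge1}\mathcal N_k\frac{z^k}{\sqrt k}\Big).
\]
Najnudel, Paquette and Simm \cite{NPS} introduced this object as a limit of characteristic polynomials of random matrices. For $\theta<1$, Najnudel, Paquette, Simm and Vu \cite{NPSV} proved that $c_n/\|c_n\|_2$ has a nondegenerate limit law, so that $\|c_n\|_1$ and $\|c_n\|_2$ have the same order. At $\theta=1$ they do not: $\|c_n\|_2=1$, while $\|c_n\|_1\asymp(\log n)^{-1/4}$ by Soundararajan and Zaman \cite{SZ}. The limit law in this case is due to Atherfold and Najnudel \cite{AN}.

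We ask whether a different choice of phases can produce more cancellation. Write $\vec m\vdash n$ if $m_k\in\mathbb N_0$ and $\sum_k km_k=n$. For an arbitrary function $a$ on such partitions, set
\[
c_n[a]=\sum_{\vec m\vdash n}a(\vec m)\prod_{k=1}^n\frac{\mathcal N_k^{m_k}}{m_k!\,k^{m_k/2}} .
\]
Then $c_n[1]$ is the critical coefficient, and $\|c_n[a]\|_2=1$ whenever $|a|=1$.

\begin{theorem}[Twisted critical HMC]\label{th:hmc}
For each $A\ge1$ there is $c(A)>0$ such that, for all $n\ge2$ and all $a$ with $1\le|a|\le A$,
\[
\E\,|c_n[a]|\ge c(A)(\log n)^{-1/4}.
\]
\end{theorem}

\subsection{Random multiplicative functions}

Let $f$ be completely multiplicative, with $f(p)$ independent and uniform on the unit circle. Harper \cite{H20} proved Helson's conjecture by showing that, for each fixed $0<q<2$, the $L^q$ norm of $\sum_{n\le x}f(n)$ has order $\sqrt x(\log\log x)^{-1/4}$. Gorodetsky and Wong \cite{GW} found the limit law.

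\begin{theorem}[Weighted Steinhaus sums]\label{th:rmf}
For each $A\ge1$ there is $c(A)>0$ such that, for all $x\ge3$ and all complex $a(n)$ with $1\le|a(n)|\le A$,
\[
\E\Big|\sum_{n\le x}a(n)f(n)\Big|\ge c(A)\frac{\sqrt x}{(\log\log x)^{1/4}} .
\]
\end{theorem}

Harper's theorem, Jensen's inequality and the Bohr correspondence now give the following.

\begin{corollary}
For fixed $1\le q<2$ and all $x\ge 3$,
\[
\min_{|a(n)|=1}\ \lim_{T\to\infty}\Big(\frac1T\int_0^T\Big|\sum_{n\le x}a(n)n^{it}\Big|^q\,dt\Big)^{1/q}\asymp_q\frac{\sqrt x}{(\log\log x)^{1/4}} .
\]
\end{corollary}

So the constant weight is extremal up to a constant factor, as the Dirichlet kernel is in Littlewood's problem for trigonometric polynomials \cite{Kon,MPS}. To our knowledge, the earlier lower bounds that allow arbitrary phases all lose a power of $\log x$. Helson's inequality \cite{Hel} gives $\sqrt x(\log x)^{-1/4}$. For $a\equiv1$, Bondarenko and Seip \cite{BS} reduced the exponent to $0.05616$ by a moment argument. Sharp results have required structure, such as multiplicative weights \cite{H20,H26}, short intervals \cite{HSX}, or the fourth moment condition of \cite{SX}. We do not treat exponents $q<1$.

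\subsection{A vector-valued version}

We shall deduce both theorems from a single statement. Let $L\ge2$ be an integer and let $\mathcal P$ be a finite set of \emph{modes}. A mode $p$ has a weight $\omega_p>0$, a size $\ell_p\in(e,e^L]$, and an independent variable $f(p)$, uniform on the circle. For $1\le i<L$, the $i$-th \emph{bin} is $I_i=\{p:e^i<\ell_p\le e^{i+1}\}$. Writing $\omega(\cdot)$ for total weight, we assume that for all $i$ and all real $u$,
\begin{equation}\label{hyp}
|\omega(I_i)-1|\le Ae^{-i},\qquad \omega(\{p\in I_i:|\ell_p-u|\le1\})\le Ae^{-i}.
\end{equation}
For a multiset $n$ of modes put $\omega_n=\prod_{p\in n}\omega_p$, $f(n)=\prod_{p\in n}f(p)$ and $\ell(n)=\sum_{p\in n}\ell_p$. Let $H$ be a finite-dimensional Hilbert space with an orthonormal basis, each element of which has a real \emph{position}.

\begin{theorem}\label{th:main}
Let $F=\sum_n\sqrt{\omega_n}f(n)X_n$ be a finite sum with $X_n\in H$ and $\|X_n\|\le A$. For a set $r\subset\mathcal P$, let $X_r^\circ$ be the part of $X_r$ at positions within distance $1$ of $\ell(r)$. If $\|X_r^\circ\|\ge1/A$ whenever $\ell(r)\le4e^L$, then
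\[
\E\|F\|\ge c(A)\,e^{L/2}L^{-1/4}.
\]
\end{theorem}

As in \cite{MPS}, we construct a bounded test function. As in \cite{H20,SZ}, the exponent comes from a ballot probability of order $L^{-1/2}$. There the random walk describes the local masses of a chaos measure. With arbitrary phases we use, in place of these masses, the singular values of many different matrices of coefficients.

The proof has three parts. Lemma~\ref{le:gamma} compares each matrix separately with a random walk. A union bound over the matrices would lose the order of the ballot probability, and Lemma~\ref{le:window} avoids it: controlling the matrices of one window on average nearly controls every later matrix. Finally, truncating singular values is nonlinear. Lemma~\ref{le:fixed} restores the Fourier coefficients of the test function and makes its norm concentrate.

\section{Preliminaries on matrix-valued polynomials}

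For a matrix $X$, let $\|X\|$ be its Hilbert--Schmidt norm. Put $g[X]=\tr g(X^*X)$ for functions with $g(0)=0$, and $T_\eps(X)=\tr(X^*X)^{1+\eps}$. To \emph{clip} $X$ at $\lambda$ is to replace its singular values above $\sqrt\lambda$ by $\sqrt\lambda$. This is the nearest-point map onto $\{\|\cdot\|_\op^2\le\lambda\}$. It multiplies $X$ on the left by a matrix between $0$ and $1$.

For $\lambda>0$ define
\begin{gather*}
\psi_\lambda(u)=2\lambda\big(\sqrt{1+u/\lambda}-1\big),\qquad
\alpha_\lambda=\psi_\lambda-u\psi_\lambda'=\lambda\partial_\lambda\psi_\lambda,\\
\phi_\lambda(u)=\int_0^u\psi_\lambda(t)\frac{dt}t,\qquad
\Lambda_\lambda(X)=\sqrt\lambda\,(1+XX^*/\lambda)^{-1/2}.
\end{gather*}
The map $\Lambda_\lambda$ is $2$-Lipschitz, being a corner of a $1$-Lipschitz function of the Hermitian dilation of $X$. With $\chi(u)=2\lambda(1-\sqrt{1-u/\lambda})$, Legendre duality gives
\begin{equation}\label{dual}
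\psi_\lambda[X]=\max_{\|\Phi\|_\op^2\le\lambda}\big(2\Rea\langle X,\Phi\rangle-\chi[\Phi]\big),\qquad u\le\chi(u)\le u(1+u/\lambda).
\end{equation}

The first lemma is a relative of Haagerup's complex convexity of the trace norm; see \cite{DGT}.

\begin{lemma}\label{le:levi}
The function $\zeta\mapsto\alpha_\lambda[X+\zeta Y]$ is subharmonic, and
\[
\partial_\zeta\partial_{\bar\zeta}\,\phi_\lambda[X+\zeta Y]\big|_{\zeta=0}\ge\psi_\lambda[Y]-\alpha_\lambda[X]+\tfrac12\|\Lambda_\lambda(Y)-\Lambda_\lambda(X)\|^2 .
\]
\end{lemma}

\begin{proof}
Take $\lambda=1$. Use eigenbases of $XX^*$ and $X^*X$, with eigenvalues $u_a$ and $u_b'$. If $\phi$ is smooth and $g=u\phi'$, then
\[
\partial_\zeta\partial_{\bar\zeta}\,\phi[X+\zeta Y]\big|_{\zeta=0}=\sum_{a,b}|Y_{ab}|^2\,\frac{g(u_a)-g(u_b')}{u_a-u_b'} .
\]
For monomials this follows by expanding the trace, and in general by approximation. With $y=\sqrt{1+u}$, the function $u\alpha_1'=(y^2-1)^2/(2y^3)$ is increasing. This proves subharmonicity.

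For $g=\psi_1$ the divided difference is $2/(y_a+y_b')$. Put $R_1=(1+XX^*)^{1/2}$ and $R_2=(1+X^*X)^{1/2}$, and define $Z_1,Z_2$ from $Y$ in the same way. Completing the square in each entry bounds the sum from below by
\[
2\Rea\langle Y,\Phi\rangle-\tfrac12\tr R_1\Phi\Phi^*-\tfrac12\tr R_2\Phi^*\Phi
\]
for any $\Phi$. For $\Phi=Z_1^{-1}Y$ this is $\sum_k\tr\big(Z_k-Z_k^{-1}-\frac12R_k(1-Z_k^{-2})\big)$. Add $\alpha_1[X]=\frac12\sum_k\tr(R_k+R_k^{-1}-2)$ and subtract $\psi_1[Y]=\sum_k\tr(Z_k-1)$. The result is
\[
\tfrac12\sum_{k=1,2}\tr\,(Z_k^{-1}-R_k^{-1})R_k(Z_k^{-1}-R_k^{-1})\ge\tfrac12\|Z_1^{-1}-R_1^{-1}\|^2.\qedhere
\]
\end{proof}

We need two consequences. For scalars, and without the remainder, the first is a form of holomorphic hypercontractivity \cite{Wei,Jan}. Let $\nu$ be the probability measure with density $\pi^{-1}\log|\zeta|^{-2}$ on the unit disc.

\begin{lemma}\label{le:two}
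Let $0<6w\le\eps\le1/4$ and $X(\zeta)=\sqrt{1-w}\,X+\sqrt w\,\zeta Y$. If $z$ is uniform on the circle, then
\begin{align}
\E T_\eps(X(z))&\le e^{2w\eps^2}\big((1-w)T_\eps(X)+we^{\eps}T_\eps(Y)\big),\label{up}\\
\E T_{-\eps}(X(z))&\ge(1-w)T_{-\eps}(X)+we^{-\eps-\eps^2}T_{-\eps}(Y)\notag\\
&\quad+cw\eps\iint\|\Lambda_\lambda(Y)-\Lambda_\lambda(X(\zeta))\|^2\,d\nu(\zeta)\frac{d\lambda}{\lambda^{1+\eps}} .\label{down}
\end{align}
\end{lemma}

\begin{proof}
Green's formula and both parts of Lemma~\ref{le:levi} give
\[
\frac{\E\phi_\lambda[X(z)]-\phi_\lambda[X(0)]}w\ge\psi_\lambda[Y]-\E\alpha_\lambda[X(z)]+\tfrac12\int\|\Lambda_\lambda(Y)-\Lambda_\lambda(X(\zeta))\|^2d\nu .
\]
Let $q=1-\eps$. For a constant $c_\eps\ge\eps/3$, integration against $c_\eps\lambda^{-1-\eps}d\lambda$ turns $\psi_\lambda,\phi_\lambda,\alpha_\lambda$ into $u^q,u^q/q,\eps u^q$. Hence $(1+wq\eps)\E T_{-\eps}(X(z))$ is at least $(1-w)^qT_{-\eps}(X)+wqT_{-\eps}(Y)$ plus the remainder. This implies \eqref{down}.

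Now let $q=1+\eps$. Subtract the displayed inequality from the identity $(\E\|X(z)\|^2-\|X(0)\|^2)/w=\|Y\|^2$, and integrate against $\lambda^{\eps-1}d\lambda$. We obtain $(1-wq\eps)\E T_\eps(X(z))\le(1-w)^qT_\eps(X)+wqT_\eps(Y)$, which implies \eqref{up}.
\end{proof}

The second consequence is a matrix analogue of the majorization of Lieb and Solovej \cite{LS}. Its proof starts from an identity of Carlen's type \cite{Car}. Let $\Gamma_N$ be a sum of $N$ independent standard exponential variables.

\begin{lemma}\label{le:gamma}
Let $X=\sum_d\sqrt{\mu(d)}f(d)X_d$, where $d$ runs over sets of $N$ modes and $\sum_d\mu(d)\le1$. Then
\[
\E\psi_\lambda[X]\ge\sum_d\mu(d)\,\E\,\psi_{\lambda\exp(-\Gamma_N)}[X_d].
\]
\end{lemma}

\begin{proof}
By concavity of $\psi_\lambda$ we may assume $\sum\mu(d)=1$. We use induction on $N$, the case $N=0$ being trivial. Write the coefficient of $f(p)$ in $X$ as $\sqrt{\mu_p}\,Y_p$, where $\mu_p=\sum_{d\ni p}\mu(d)$. Note that $\sum_p\mu_p=N$. Put $M(\lambda)=\E\psi_\lambda[X]$.

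Multiply all the variables by $\sqrt t$ and differentiate $\E\phi_\lambda[X]$ at $t=1$. By homogeneity the derivative is $NM(\lambda)$. Each variable contributes the mean of $\partial\bar\partial\phi_\lambda[X]$ over its unit disc. So Lemma~\ref{le:levi} gives
\[
NM(\lambda)\ge\sum_p\mu_p\big(\E\psi_\lambda[Y_p]-\lambda M'(\lambda)\big).
\]
This is a lower bound for $(\lambda M)'$. Integrating it, $M(\lambda)\ge\sum_p\frac{\mu_p}N\int_0^1\E\psi_{u\lambda}[Y_p]\,du$. Apply the induction hypothesis to each $Y_p$.
\end{proof}

For the rest of this section, consider $h$ bins, each divided into \emph{cells}. Let $P$ be the orthogonal projection onto the span of the $f(d)$, where the set $d$ has at most one mode in each cell and at most $n$ in each bin. We write $S_q$ for the Schatten class.

\begin{lemma}\label{le:proj}
If $|q-2|\le c/n$, the norm of $P$ on $L^q(S_q)$ is at most $\exp(Chn^2(q-2)^2)$. The same holds for functions whose values are real-linear maps from $\mathbb R^d$ to a complex Hilbert space, with the real Schatten norm.
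\end{lemma}

\begin{proof}
It suffices to treat one bin. The projection $G\mapsto\sum_pf(p)G_p$ onto linear functions has norm at most $2$ on $L^4(S_4)$. Indeed, $\E\tr|\sum f(p)G_p|^4\le\tr(\sum G_pG_p^*)^2+\tr(\sum G_p^*G_p)^2$, and Bessel's inequality bounds the two sums by $\E GG^*$ and $\E G^*G$.

Colour the cells at random with $k$ colours, and multiply the $k$ linear projections belonging to the colours. The expectation of this product is $k!/k^k$ times the part of $P$ of degree $k$. Thus $P$ has norm at most $e^{Cn}$ for $q=4$, and so for $q=4/3$. The same is true in the real case, since real and complex Schatten norms are equivalent.

By duality assume $q=2-\beta<2$. The reflection $2P-1$ is an isometry for $q=2$. By interpolation (after complexifying, in the real case) its norm at $q$ is at most $1+Cn\beta$. Take unit vectors $x,y$ of $L^q(S_q)$ in the range and the kernel of $P$. Put $g(t)=\|x+ty\|_q^2$ and $a=g'(0)/2$. The inequality
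\[
\|u+v\|_q^2+\|u-v\|_q^2\ge2\|u\|_q^2+2(q-1)\|v\|_q^2\qquad(1<q\le2)
\]
of Ball, Carlen and Lieb \cite{BCL} gives $g(t)\ge1+2at+(q-1)t^2$. Interpolation between the triangle inequality and the parallelogram law gives $g(1)+g(-1)\le4+C\beta$. Hence $g(\pm1)=2\pm2a+O(\beta)$. The reflection exchanges $x\pm y$, so $a=O(n\beta)$. Therefore $\min g\ge1-Cn^2\beta^2$, as required.
\end{proof}

Let $G$ be a Lipschitz function of these variables with values in a Hilbert space. Fix the variables in the bins up to $i$, and regard $G$ as an element of $L^2$ of the later ones. Let $\nabla_iG$ be its real differential with respect to the arguments of the $f(p)$, $p\in I_i$. For $0<\eps\le1/4$ set
\[
|G|_\eps=\sum_i\big(\E T_\eps(\nabla_iG)\big)^{1/(2+2\eps)} .
\]
Composition with a $1$-Lipschitz map does not increase the singular values of $\nabla_iG$, so it does not increase $|G|_\eps$. Apply the dimension-free Poincar\'e inequality on the torus, in $L^{2+2\eps}$, to the martingale differences of $\|G\|$ along the bins. This gives
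\begin{equation}\label{poinc}
\big\|\,\|G\|-\E\|G\|\,\big\|_{L^{2+2\eps}}\le C|G|_\eps .
\end{equation}
Let $\|P\|_\eps$ denote the bound of Lemma~\ref{le:proj} at $q=2+2\eps$. Then $|PG|_\eps\le\|P\|_\eps|G|_\eps$. Indeed, $P$ commutes with differentiation, and its factors from later bins act as contractions on the target of $\nabla_iG$.

Let $\Pen\ge0$ be a lower semicontinuous convex function on a finite-dimensional Hilbert space, possibly infinite, with $\Pen(0)=0$. Put
\[
\Psi(X)=\max_\Phi\big(2\Rea\langle X,\Phi\rangle-\|\Phi\|^2-\Pen(\Phi)\big),
\]
and let $\prox X$ be the maximizer. Both $\prox$ and $1-\prox$ are $1$-Lipschitz \cite{Mor}.

\begin{lemma}\label{le:fixed}
Let $0<\delta<1$ and $P\Upsilon=\Upsilon$. The equation
\begin{equation}\label{fp}
X=\Upsilon+(1-\delta)P(X-\prox X)
\end{equation}
has a unique solution. Among all pairs with $(1-\delta)P\Phi+\delta\Phi'=\Upsilon$, the pair $(\prox X,X)$ minimizes the cost
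\[
(1-\delta)\E\big(\|\Phi\|^2+\Pen(\Phi)\big)+\delta\E\|\Phi'\|^2 .
\]
The minimum is $\E\big(2\Rea\langle X,\Upsilon\rangle-(1-\delta)\Psi(X)-\delta\|X\|^2\big)$. If $\|P\|_\eps\le1+\delta/2$, then $|\prox X|_\eps\le|X|_\eps\le2|\Upsilon|_\eps/\delta$.
\end{lemma}

\begin{proof}
The right side of \eqref{fp} is a contraction of $L^2$. We have $\|\Phi\|^2+\Pen(\Phi)\ge2\Rea\langle X,\Phi\rangle-\Psi(X)$ and $\|\Phi'\|^2\ge2\Rea\langle X,\Phi'\rangle-\|X\|^2$. So every pair costs at least the stated amount, with equality for $(\prox X,X)$. Finally, $|X|_\eps$ is finite because $X$ is a polynomial, and \eqref{fp} gives $|X|_\eps\le|\Upsilon|_\eps+(1-\delta)(1+\delta/2)|X|_\eps$.
\end{proof}

\section{States and their singular values}

\subsection{Notation and first estimates}

From now on $c,C$ depend only on $A$, and $j_0$ is an integer that is sufficiently large in terms of $A$. Since $\E\|F\|\ge\|X_\emptyset\|\ge1/A$, we may assume $L\ge2j_0$. Averaging over the modes in the bins below $j_0$ does not increase $\E\|F\|$, so we delete these modes. By \eqref{hyp}, we can split each $I_i$ into cells with weights in $[i^{-10},3i^{-10}]$.

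Choose integers $j_0<j_1<\dots<j_K=L$ with $j_k^{0.99}\le j_{k+1}-j_k\le3j_k^{0.99}$. The bins in $[j_k,j_{k+1})$ form the $k$-th \emph{cycle}. When working in one cycle $[j,j')$, we use the parameters
\begin{gather*}
W=\lceil j^{0.6}\rceil,\qquad n_0=\lceil j^{0.03}\rceil,\qquad \kappa=j^{0.36},\qquad \eta=\exp(-j^{0.04}),\\
\delta=j^{-0.007},\qquad \tau=j^{0.496}\log^3j,\qquad \Delta=j'-j-n_0W .
\end{gather*}
The first $\Delta$ bins of the cycle form its \emph{block}. The others form $n_0$ \emph{windows} of $W$ bins each. A cycle has at most $j^{11}$ cells. The projection $P$ is always taken with $n=\lfloor2\log^2j\rfloor$.

At \emph{time} $t$, the modes in the bins below $t$ have been revealed. Let $\mu$ be the law of the random set that contains each mode independently with probability $w_p=\omega_p/(1+\omega_p)$. We use the same letter for its marginals. A \emph{state} is a family $Y=(Y_r)$ of vectors of $H$, or of matrices, indexed by the sets $r$ of unrevealed modes. Put
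\[
\|Y\|^2=\sum_r\mu(r)\|Y_r\|^2,\qquad T_\eps(Y)=\sum_r\mu(r)T_\eps(Y_r).
\]
\emph{Revealing} a set $\mathcal D$ of modes produces the random state
\[
Y[f]_r=\sum_{d\subset\mathcal D}\sqrt{\mu(d)}\,f(d)\,Y_{d\cup r}.
\]
This is an isometry into $L^2$, whose norm we write as $\|\cdot\|_2$.

A set $r$ is \emph{admissible} at time $t$ if it has at most one mode in each cell, and every run of $h$ consecutive unrevealed bins within a cycle $k$ contains $h$ of its modes, up to an error of at most $\sqrt h\log^2j_k$. Put $B_t=te^t$. The \emph{band} of $r$ consists of the positions $x$ with $|\lfloor x/B_t\rfloor-\lfloor\ell(r)/B_t\rfloor|\le1$.

An $H$-valued state is \emph{regular of size $R$} if it is supported on admissible sets, each $Y_r$ is supported in the band of $r$, and $\|Y_r\|^2\le e^R$. Revealing a bin preserves the first two properties, because $2B_t+2e^{t+1}\log^2t\le B_{t+1}$.

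Let $M\subset I_m$ be a cell. For $r$ disjoint from $M$, let $Y^M_r$ be the matrix with columns $\sqrt{\omega_p}\,Y_{r\cup p}$, $p\in M$. For states supported on admissible sets, $\|Y^M\|=\|Y\one_M\|$, where $\one_M$ restricts to the sets that meet $M$. Forming $Y^M$ commutes with revealing other modes. Define
\[
d_M(Y,s)=\text{the distance from $Y^M$ to its clipping at $e^{t-m-s}$}.
\]
We call $s$ the \emph{depth}. Setting some entries $Y_r$ to zero does not increase any singular value of any $Y^M_r$.

To \emph{cut} a regular state at $(M,s)$, clip $Y^M$ at $e^{t-m-s}$, read the result as a state supported on the sets meeting $M$, and project each entry onto its band. On $Y_r^M$ this projection is a sum of three block-diagonal compressions, so it multiplies the operator norm by at most $3$. The resulting state $\widetilde Y$ is regular and satisfies
\begin{equation}\label{cut}
\|\widetilde Y_r\|\le\|Y_r\|,\qquad\|Y\one_M-\widetilde Y\|\le d_M(Y,s),\qquad d_M(\widetilde Y,s-3)=0 .
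\end{equation}

\begin{lemma}\label{le:basic}
Let $Y$ be regular of size $R$ at time $t$. Let $[t,t+h)\subset[j,j')$ and $1/j\le\eps\le h^{-1/2}\log^{-3}j$.
\begin{enumerate}
\item[(i)] For every cell $M\subset I_m$ we have $\|Y_r^M\|_\op^2\le t^2e^{R+t-m}$.
\item[(ii)] Let $X$ be a matrix state supported on subsets of admissible sets. Revealing any of the modes of these $h$ bins gives $\E T_\eps(X[f])\le2e^{\eps h}T_\eps(X)$.
\item[(iii)] Reveal the $h$ bins, and suppose $Y[f]$ is supported on a fixed family of $\mu$-mass $\sigma$. Then
$\E T_\eps(\nabla_iY[f])\le j^C\sigma^\eps e^{\eps(i-t)}\sum_{J\subset I_i}T_\eps(Y^J)$.
\item[(iv)] After revealing the $h$ bins, $\E T_\eps(Y[f])\le j^Ce^{\eps R}\|Y\|^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By \eqref{hyp}, the modes $p\in M$ for which a given position lies in the band of $r\cup p$ have total weight at most $CB_te^{-m}$. Now bound $\sum_p\omega_p|\langle u,Y_{r\cup p}\rangle|^2$ by Cauchy--Schwarz on each band.

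(ii) Iterate \eqref{up}. Only sets with at most $h+\sqrt h\log^2j$ revealed modes contribute.

(iii) For a cell $J\subset I_i$, let $\widehat Y$ be obtained by revealing all bins up to $i$, except $J$. Up to a diagonal unitary conjugation, the complex Gram matrix of the derivatives in $J$ is $\sum_r\mu(r)(\widehat Y_r^J)^*\widehat Y_r^J$. By convexity, the trace of its power $1+\eps$ is at most $\sigma^\eps T_\eps(\widehat Y^J)$, and taking real parts does not increase this trace. Apply (ii), and add over the cells with the triangle inequality.

(iv) Fix $r$ and put $G=Y[f]_r$, so that $\|G\|_2^2\le e^R$. The proof of (iii), with $\sigma=1$, together with (i), gives $|G|_\eps^{2+2\eps}\le j^Ce^{\eps R}\|G\|_2^2$. Use \eqref{poinc} and sum over $r$.
\end{proof}

For $h\le W$ we may take $\eps=j^{-0.31}$, and then $\eps\kappa=j^{0.05}$. Markov's inequality gives two facts.
\begin{enumerate}
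\item[(a)] If $\|X_r\|_\op^2\le\lambda$ for all $r$ in (ii), then clipping $X[f]$ at $\lambda e^{h+\kappa/4}$ changes it by at most $\eta^2\|X\|$ in $L^2$.
\item[(b)] In (iv), deleting the entries of squared norm above $e^{R+\kappa}$ changes $Y[f]$ by at most $\eta\|Y\|$ in $L^2$.
\end{enumerate}

\subsection{The window lemma}

The idea of the next lemma is the following. A large singular value of a later matrix persists through a window only if its singular space barely depends on most modes of that window. In that case the matrices of most cells of the window have large singular values too.

\begin{lemma}\label{le:window}
Consider a window $[t,t+W)$ and $R,s\le2j^{0.52}$. For each cell $J$ of the window, let $Y^{(J)}$ be regular of size $R$ at time $t$, supported on sets meeting $J$, with $d_J(Y^{(J)},s)=0$. Put $Y=\sum_JY^{(J)}$ and reveal the window. Then, for every later cell $M\subset I_m$,
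\[
\E\,d_M(Y[f],s-\kappa)^2\le Cj^{0.52}\sum_J\big(d_M(Y^{(J)},s)^2+\eta\|Y^{(J)}\one_M\|^2\big).
\]
\end{lemma}

\begin{proof}
We may assume that every $Y^{(J)}$ is supported on sets meeting $M$. Put $\lambda_*=e^{t+W-m-s+\kappa}$. Let $U'$ be the part of the singular value decomposition of $Y[f]^M$ with squared singular values above $\lambda_*$, and let $u=\|U'\|_2$. It suffices to bound $u^2$. Define a matrix state $U$ at time $t$ by $U[f]=PU'$. Then $\|U\|\le u$ and
\begin{equation}\label{pair}
u^2=\sum_J\langle U,(Y^{(J)})^M\rangle .
\end{equation}

\emph{Step 1: a monotone quantity.} Let $j^{-1}\le\eps\le j^{-0.31}$. By Lemma~\ref{le:proj}, $\E T_{-\eps}(U[f])\le2\lambda_*^{-\eps}u^2$. Reveal the modes one at a time, cell by cell and bin by bin. Let $n(r)$ be the number of modes of $r$ in the window. By \eqref{down}, the quantity
\begin{equation}\label{mono}
\E\sum_r\mu(r)e^{-(\eps+\eps^2)n(r)}T_{-\eps}(U[f]_r)
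\end{equation}
increases at each step. So it never exceeds $2\lambda_*^{-\eps}u^2$, and neither does the sum of all the weighted remainders.

Fix a cell $J\subset I_i$. Let $\widehat U$ and $\widehat Y$ be $U$ and $Y^{(J)}$ revealed up to just before $J$. The $J$-th term of \eqref{pair} equals $\mathcal S_J\langle\widehat U_{r\cup p},\widehat Y^M_{r\cup p}\rangle$. Here $\mathcal S_J$ stands for $\E\sum_r\mu(r)\sum_{p\in J}\omega_p$, taken over those $r$ disjoint from $J$ for which $r\cup p$ is contained in an admissible set. For these, $n(r\cup p)\le t+W-i+\kappa/20$. Put
\[
\lambda_J=e^{i-m-s+0.9\kappa},\qquad\lambda_J'=\lambda_J\exp(5j^{0.52}).
\]
Split $\widehat U_{r\cup p}=U^{\rm low}+U^{\rm mid}+U^{\rm top}$, according to whether the squared singular values lie below, inside or above $[\lambda_J,\lambda_J']$. The bound on \eqref{mono} with $\eps=j^{-0.31}$ gives
\begin{equation}\label{low}
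\mathcal S_J\|U^{\rm low}\|^2\le4e^{-\eps\kappa/20}u^2\le\eta^4u^2 .
\end{equation}

\emph{Step 2: the remainders.} We claim that
\begin{equation}\label{slack}
\sum_J\mathcal S_J\int_{\lambda_J/32}^{\lambda_J'}\|\Lambda_\lambda(\widehat U_{r\cup p})-\Lambda_\lambda(\widehat U_r)\|^2\,\frac{d\lambda}\lambda\le Cj^{0.52}u^2 .
\end{equation}
Take $\eps=j^{-0.52}$. On the range of integration, $e^{-(\eps+\eps^2)n(r)}\lambda^{-\eps}\ge c\lambda_*^{-\eps}$. So Step 1 gives \eqref{slack} with $\widehat U_{r\cup p}$ and $\widehat U_r$ replaced by the two matrices that occur in the remainder of \eqref{down} when $p$ is revealed.

Since $U$ has at most one mode in $J$, these matrices are $(1+O(\omega(J)))\widehat U_{r\cup p}$ and $(1+O(\omega(J)))\widehat U_r+Q$, where the mean square of $Q$ is at most $\E\sum_{p'\in J}\omega_{p'}\|\widehat U_{r\cup p'}\|^2$. We have $\omega(J)\le3j^{-10}$ and $\sum_J\|U\one_J\|^2\le ju^2$, and the range of integration has logarithmic length at most $j$. As $\Lambda_\lambda$ is Lipschitz, the total error is $O(j^{-8}u^2)$. This proves \eqref{slack}.

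Let $E_r$ be the spectral projection of $\widehat U_r\widehat U_r^*$ onto $(\lambda_J/200,\infty)$. It does not depend on $p$. Let $e$ be a unit left singular vector of $\widehat U_{r\cup p}$ with squared singular value $y\in[\lambda_J,\lambda_J']$, and let $y/32\le\lambda\le y/16$. Then $e$ is an eigenvector of $\Lambda_\lambda(\widehat U_{r\cup p})$ with eigenvalue at most $\sqrt\lambda/4$. On the other hand, $\Lambda_\lambda(\widehat U_r)$ commutes with $E_r$ and is at least $0.9\sqrt\lambda$ on the kernel of $E_r$. So the difference of the two matrices maps $e$ to a vector of norm at least $c\sqrt y\,\|(1-E_r)e\|$. Integrating in $\lambda$ and summing over $e$, we get from \eqref{slack}
\begin{equation}\label{out}
\sum_Jo_J^2\le Cj^{0.52}u^2,\qquad o_J^2:=\mathcal S_J\|(1-E_r)U^{\rm mid}\|^2 .
\end{equation}

\emph{Step 3: the pairing.} We use $|\langle X,Z\rangle|\le\|X\|\sqrt{\rank X}\,\|Z\|_\op$.

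By Lemma~\ref{le:basic}(i) and (a), $\widehat Y^M$ is within $\eta^2\|Y^{(J)}\|$ of a state with squared operator norms at most $e^{i-m+R+\kappa/2}\le\eta^4\lambda_J'$. Also $\rank U^{\rm top}\le\|\widehat U_{r\cup p}\|^2/\lambda_J'$. So $U^{\rm top}$ contributes at most $\eta^2u(u+\|Y^{(J)}\|)$.

By (a) again, $\widehat Y^M$ is within $d_M(Y^{(J)},s)+\eta^2\|Y^{(J)}\|$ of a state with squared operator norms at most $e^{i-m-s+\kappa/2}\le\eta^4\lambda_J$. Also $\rank U^{\rm mid}\le\|\widehat U_{r\cup p}\|^2/\lambda_J$. So $(1-E_r)U^{\rm mid}$ contributes at most $o_Jd_M(Y^{(J)},s)+\eta^2u(u+\|Y^{(J)}\|)$.

It remains to treat $E_rU^{\rm mid}$, and here we use $d_J(Y^{(J)},s)=0$. By (a), clipping $\widehat Y^J$ at $e^{-s+\kappa/2}$ gives a state $Z$ within $\eta^2\|Y^{(J)}\|$ of $\widehat Y$. For $p'\in M$, the columns of $Z^J_{r\cup p'}$ are supported within distance $B_{i+1}$ of $\ell(r\cup p')$. By \eqref{hyp},
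\[
\Big\|\sum_{p'\in M}\omega_{p'}Z^J_{r\cup p'}(Z^J_{r\cup p'})^*\Big\|_\op\le CB_{i+1}e^{-m-s+\kappa/2}\le\eta^5\lambda_J .
\]
Since $\rank E_r\le200\|\widehat U_r\|^2/\lambda_J$, exchanging the roles of the two cells gives
\[
\sum_{p\in J}\omega_p\|E_rZ^M_{r\cup p}\|^2=\sum_{p'\in M}\omega_{p'}\|E_rZ^J_{r\cup p'}\|^2\le\eta^4\|\widehat U_r\|^2 .
\]
So this part also contributes at most $\eta^2u(u+\|Y^{(J)}\|)$.

Together with \eqref{low}, we have shown
\[
u^2\le\sum_J\big(o_Jd_M(Y^{(J)},s)+4\eta^2u(u+\|Y^{(J)}\|)\big).
\]
There are at most $j^{11}$ terms. Cauchy--Schwarz and \eqref{out} finish the proof.
\end{proof}

\section{Construction of the test function}

\subsection{One cycle}

For a state $Y$ at time $t$, put
\[
\Pi_\eps(Y)=\sum_{m\ge t}m^{-3}e^{\eps(m-t)}\sum_{M\subset I_m}T_\eps(Y^M).
\]

\begin{definition}
A state $Y$ at time $t=j_k$ is \emph{$(v,s)$-good} if it is regular of size $t^{0.52}$ and, with $\eps=t^{-0.496}$,
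\[
\|Y\|^2\le v,\qquad\sum_{J\text{ in cycle }k}d_J(Y,s)^2\le t^{-30}v,\qquad\Pi_\eps(Y)\le t^{100}e^{-\eps s}v .
\]
For $k=K$ the sums are empty. A \emph{sector} at time $j_k$ is the family of sets that have a prescribed number of modes in each remaining block.
\end{definition}

\begin{proposition}\label{pr:cycle}
Let $\mathcal R$ be a sector at time $j'$ of $\mu$-mass $\sigma$, and let $j^{0.4995}\le s\le(j')^{0.52}$. For all $N$ and $\gamma$, let $Y_{N,\gamma}$ be a state at time $j$ with the following properties.
\begin{itemize}
\item It is $(v_{N,\gamma},\,s+\gamma-\Delta+j^{0.4})$-good.
\item It is supported on sets that have $N$ modes in the block and whose part beyond the cycle lies in $\mathcal R$.
\item It vanishes if $\gamma<\Delta-2\sqrt\Delta\log^2j$.
\end{itemize}
Put $\overline Y=\sum_N\E Y_{N,\Gamma_N}$ and $v=\sum_N\E v_{N,\Gamma_N}+j^{-20}\sigma$.

Then there are numbers $v_0,v_1$ and states $\Phi_0,\Phi_1$ at time $j'$, supported in $\mathcal R$ and depending on the variables of the cycle, such that $\Phi_0$ is always $(v_0,s)$-good, $\Phi_1$ is always $(v_1,s-\tau)$-good, and
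\[
(1-\delta)v_0+\delta v_1\le(1+j^{-0.02})v,\qquad
\big\|P((1-\delta)\Phi_0+\delta\Phi_1)-\overline Y[f]\big\|_2\le j^{-10}\sqrt v .
\]
\end{proposition}

\begin{proof}
Put $\eps_1=(j')^{-0.496}$ and $\eps_2=j^{-0.499}$. On any run of bins of the cycle, Lemma~\ref{le:proj} gives $\|P\|_{\eps_1}\le2$ and $\|P\|_{\eps_2}\le1+\delta/2$. Steps 1 and 2 build a pair of small cost. Steps 3 and 4 show that the pair of least cost has the required pointwise bounds.

\emph{Step 1: the block.} Fix a cell $J\subset I_i$ of the first window. Cut each $Y_{N,\gamma}$ at $J$, at the depth at which it is good, and call the result $\widetilde Y_{N,\gamma}$. Put $\lambda=\exp(j+\Delta-i-s-j^{0.4}/2)$. By \eqref{cut}, the matrices of $\widetilde Y_{N,\gamma}^J$ have squared operator norms at most $j^{-22}\lambda e^{-\gamma}$.

Fix a set $r$ of modes after the block, disjoint from $J$. With $d$ running over subsets of the block, put
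\[
\Upsilon_r=\sum_d\sqrt{\mu(d)}f(d)\,\E\big(\widetilde Y_{|d|,\Gamma_{|d|}}\big)^J_{d\cup r},\qquad
v_r=\sum_d\mu(d)\,\E\big\|\big(\widetilde Y_{|d|,\Gamma_{|d|}}\big)^J_{d\cup r}\big\|^2 .
\]
Apply Lemma~\ref{le:fixed} to $\Upsilon_r$, with $\Pen=0$ on $\{\|\cdot\|_\op^2\le\lambda\}$ and $\Pen=\infty$ elsewhere. Then $\prox$ is clipping at $\lambda$.

The solution $X$ has at most $j$ homogeneous parts $X_N$. Clip each of them at $\lambda/j^2$, and use the sum as a competitor in the definition of $\Psi$. Different degrees remain orthogonal, because clipping commutes with a simultaneous rotation of all the variables. By \eqref{dual}, Lemma~\ref{le:gamma} and \eqref{dual} again,
\[
\E\Psi(X)\ge\sum_N\E\psi_{\lambda/j^2}[X_N]\ge2\Rea\E\langle X,\Upsilon_r\rangle-(1+j^{-20})v_r .
\]
Also $\|X\|_2^2\ge2\Rea\E\langle X,\Upsilon_r\rangle-v_r$, since $\|\Upsilon_r\|_2^2\le v_r$. Hence the cost of $(\prox X,X)$ is at most $(1+j^{-20})v_r$.

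Both $\prox$ and $1-\prox$ contract each column. So by \eqref{fp}, the $L^{2+2\eps_2}$ norm of each column of $\prox X$ is at most $2/\delta$ times that of the same column of $\Upsilon_r$.

Collect $\prox X$ and $X$ over all $r$ into states $\Phi^{(J)}$ and $X^{(J)}$ at time $j+\Delta$. Project their entries onto the bands; this fixes the $\Upsilon_r$ and does not increase the costs. Then delete the entries of $\Phi^{(J)}$ of squared norm above $\exp(j^{0.52}+j^{0.5})$. By the column bound and Lemma~\ref{le:basic}(iv), this changes $\Phi^{(J)}$ by at most $j^{-100}\sqrt v$ in $L^2$. Now $\Phi^{(J)}$ is regular, and $d_J(\Phi^{(J)},s+j^{0.4}/2-3)=0$.

Let $n(r)$ be the number of modes of $r$ in the current window. For admissible $r$ it lies in $[W/2,2W]$. It is the same for all columns of any one matrix $Y^M_r$. Put $V=\sum_J\Phi^{(J)}/n$ and $X'=\sum_JX^{(J)}/n$. Since $\sum_J\one_J/n=1$, convexity and \eqref{cut} give
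\begin{equation}\label{step1}
\begin{gathered}
(1-\delta)\|V\|_2^2+\delta\|X'\|_2^2\le(1+j^{-20})v,\qquad\sum_J\|\Phi^{(J)}/n\|_2^2\le Cv/W,\\
\|(1-\delta)PV+\delta X'-\overline Y[f]\|_2\le j^{-14}\sqrt v .
\end{gathered}
\end{equation}

\emph{Step 2: the windows.} For a random state $Y$ put
\[
D(Y,s)^2=\max_m\,(\log m)^{-2}\sum_{M\subset I_m}\E\,d_M(Y,s)^2,
\]
where $m$ runs over the unrevealed bins. On admissible sets, $\sum_{M\subset I_m}\one_M\le2\log^2m$. Put $s^{(l)}=s+j^{0.4}/2-l(\kappa+3)$, so that $s^{(n_0)}\ge s$.

Reveal the first window in $V$ and delete large entries as in (b). Call the result $V_1$. We write $D_l=D(V_l,s^{(l)})$. Lemma~\ref{le:window}, applied conditionally on the block, and \eqref{step1} give $D_1^2\le Cj^{-0.08}v$.

Given $V_l$, cut it at $(J,s^{(l)})$ for each cell $J$ of the next window, and write the result as $V_l\one_J-Z^{(J)}$. By \eqref{cut}, $\sum_J\|Z^{(J)}\|_2^2\le CWD_l^2\log^2j$. Put $Y^{(J)}=(V_l\one_J-Z^{(J)})/n$. The sum $\sum_JY^{(J)}$ has no larger entries than $V_l$, and is within $CD_l\log j$ of it in $L^2$. For every later cell $M$,
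\[
\sum_Jd_M(Y^{(J)},s^{(l)})^2\le\frac C{W}\,d_M(V_l,s^{(l)})^2+\frac C{W^2}\sum_J\|Z^{(J)}\one_M\|^2 .
\]
Reveal the window in $\sum_JY^{(J)}$ and delete large entries as in (b). This defines $V_{l+1}$. By Lemma~\ref{le:window},
\[
D_{l+1}^2\le Cj^{-0.08}(\log j)^2D_l^2+\eta v .
\]
The last state $V_*=V_{n_0}$ is therefore supported in $\mathcal R$, regular of size $R'=j^{0.52}+j^{0.505}$, and satisfies
\begin{equation}\label{step2}
D(V_*,s)^2\le e^{-n_0}v,\qquad\|V_*-V[f]\|_2\le j^{-0.03}\sqrt v .
\end{equation}

\emph{Step 3: the pair of least cost.} From now on $P$ refers to the whole cycle, and $\Upsilon=\overline Y[f]$. For states at time $j'$ that are supported in $\mathcal R$ and regular of size $R'$, put
\[
\Pen(\Phi)=(j')^{60}\sum_{J\text{ in the next cycle}}d_J(\Phi,s)^2+j^{-1}e^{\eps_1s}\Pi_{\eps_1}(\Phi).
\]
Put $\Pen=\infty$ for all other states. This function is convex.

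If $0\le y\le\sqrt{\lambda'}$, then $y^{2+2\eps}\le(4\lambda)^\eps y^2+4(\lambda')^\eps(y-\sqrt\lambda)_+^2$ for any $\lambda>0$. We apply this to singular values, with $\lambda'$ from Lemma~\ref{le:basic}(i). Since $\eps_1(R'+s)\le4j^{0.024}$, we obtain
\[
e^{\eps_1s}\,\E\Pi_{\eps_1}(V_*)\le C\|V_*\|_2^2+C\exp(4j^{0.024})D(V_*,s)^2\le Cv .
\]
So $\E\Pen(V_*)\le Cv/j$. By \eqref{step1} and \eqref{step2}, the state $\delta^{-1}(\Upsilon-(1-\delta)PV_*)$ is within $2\delta^{-1}j^{-0.03}\sqrt v$ of $X'[f]$. Together with $V_*$ it forms a pair of cost at most $(1+C\delta^{-1/2}j^{-0.03})v\le(1+j^{-0.025})v$. The minimizing pair $(\Phi,X)$ of Lemma~\ref{le:fixed} costs no more.

\emph{Step 4: pointwise bounds.} The functional $\Pi_\eps$ is convex and is additive over $N$. Every nonzero $Y_{N,\gamma}$ is good at depth $s-2\sqrt\Delta\log^2j$. Hence
\begin{equation}\label{pibar}
\Pi_\eps(\overline Y)\le2j^{100}e^{-\eps s}v
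\end{equation}
for $\eps=j^{-0.496}$. As $\Pi_0(\overline Y)\le v$, H\"older's inequality extends \eqref{pibar} to all smaller $\eps>0$.

We have $\sigma\le j^{20}v$ and $\eps_2s\ge j^{0.0005}$. So Lemma~\ref{le:basic}(iii) and \eqref{pibar} give $|\Upsilon|_{\eps_2}\le j^{-100}\sqrt v$. By Lemma~\ref{le:fixed} and \eqref{poinc}, both $\|\Phi\|$ and $\|X\|$ have variance at most $j^{-190}v$. Put $v_0=\|\Phi\|_2^2+v/j$ and $v_1=\|X\|_2^2+v/j$. These satisfy the required inequality. Outside an event of probability $O(j^{-25})$,
\[
\|\Phi\|^2\le v_0,\qquad\|X\|^2\le v_1,\qquad\Pen(\Phi)\le j^{25}v,
\]
and then $\Phi$ is $(v_0,s)$-good.

Next, $X=\delta^{-1}(\Upsilon-(1-\delta)P\Phi)$ has the right support and bands. Lemma~\ref{le:basic}(ii),(iv), \eqref{pibar} and $\|P\|_{\eps_1}\le2$ give
\[
\E\Pi_{\eps_1}(X)\le j^Ce^{-\eps_1s}v,\qquad\E T_{\eps_1}(X)\le j^Ce^{\eps_1R'}v .
\]
Note that $\eps_1\tau\ge\log^2j$ and $R'+\tau\le(j')^{0.52}$. Deleting the entries of $X$ of squared norm above $e^{R'+\tau}$ thus changes it by at most $j^{-100}\sqrt v$ in $L^2$. The sum of $d_J(X,s-\tau)^2$ over the next cycle is at most $Cj^3e^{\eps_1(s-\tau)}\Pi_{\eps_1}(X)$. By Markov's inequality, the modified $X$ is $(v_1,s-\tau)$-good outside an event of probability $O(j^{-25})$.

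Let $\Phi_0,\Phi_1$ be these two states, set to zero on the exceptional events. By the variance bounds, this last change is $O(j^{-12}\sqrt v)$ in $L^2$.
\end{proof}

Every object in this proof is a Borel function of the input, so we can apply the proposition conditionally on earlier variables.

\subsection{A ballot estimate}

Draw $r$ from $\mu$, and attach an independent standard exponential variable to each mode. Let $N_k$ be the number of modes of $r$ in the $k$-th block, and $\gamma_k$ the sum of their exponentials. Then $|\E\gamma_k-\Delta_k|\le1$. Put
\[
\xi_k=\gamma_k-\E\gamma_k,\qquad S_k=\sum_{l<k}\xi_l,\qquad b_k=j_k^{0.4995}.
\]
The $\xi_k$ are independent, have variance of order $\Delta_k$, and satisfy $\E e^{u\xi_k}\le e^{Cu^2\Delta_k}$ for $|u|\le1/2$. Define
\[
\mathcal B(k,k';y)=\{S_l-S_k\le y-3b_l\text{ for }k\le l\le k'\},\qquad
\mathcal B_k=\mathcal B(0,k;\sqrt{j_0}),
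\]
and $\varpi=\Prob(\mathcal B_K)$. The next estimates are of a standard type; compare \cite{PP}.

\begin{lemma}\label{le:ballot}
For $y\ge\sqrt{j_k}$ we have $\Prob(\mathcal B(k,k';y))\le Cy/\sqrt{j_{k'}}$. Moreover, $\varpi\ge c/\sqrt L$.
\end{lemma}

\begin{proof}
Stop the martingale $M_l=y-S_l+S_k$ when it first drops below $3b_l$. This gives
\[
\E[M_{k'};\mathcal B(k,k';y)]\le y+\sum_l\E(\xi_l-3b_l)_+\le y+1 .
\]
By Harris's inequality the left side is at least $\E(M_{k'})_+\,\Prob(\mathcal B(k,k';y))$. Second and fourth moments give $\E(M_{k'})_+\ge c\sqrt{j_{k'}}$. This proves the first claim.

Put $Z_k=(\sqrt{j_0}-3b_k-S_k)\one_{\mathcal B_k}$. In the same way, $\E Z_k\ge c\sqrt{j_k}\,\Prob(\mathcal B_k)$. Hence
\[
\E Z_{k+1}\ge\E Z_k-3(b_{k+1}-b_k)\Prob(\mathcal B_k)\ge\Big(1-C\frac{b_{k+1}-b_k}{\sqrt{j_k}}\Big)\E Z_k ,
\]
and so $\E Z_K\ge\sqrt{j_0}/2$. Also $\E Z_{k+1}^2\le\E Z_k^2+C\Delta_k\Prob(\mathcal B_k)$, which with the first claim gives $\E Z_K^2\le C\sqrt{j_0L}$. Apply Cauchy--Schwarz.
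\end{proof}

Call $\varphi=(N_l,\gamma_l)_{k\le l<K}$ a \emph{future} at time $j_k$. It determines a sector, and the depth
\[
s_k=\max_{k\le l\le K}(3b_l+S_l-S_k)-b_k .
\]
Since $b_{k+1}-b_k\ge j_k^{0.4}+1$, we have
\begin{equation}\label{depth}
s_k\ge2b_k,\qquad s_k\ge s_{k+1}+\gamma_k-\Delta_k+j_k^{0.4}.
\end{equation}
Let $\mathcal G$ be the event that $\mathcal B_K$ holds and that $s_k\le j_k^{0.52}$ and $\xi_k\ge-\sqrt{\Delta_k}\log^2j_k$ for all $k$. A future is \emph{active} if it is the tail of a sequence in $\mathcal G$. By Lemma~\ref{le:ballot},
\begin{equation}\label{active}
\Prob(\text{the future at time $j_k$ is active})\le Cj_k\varpi .
\end{equation}
We also have
\begin{equation}\label{start}
\Prob(\mathcal G,\ r\text{ is admissible},\ \ell(r)\le4e^L)\ge\varpi/4 .
\end{equation}
Indeed, $\E\ell(r)\le2e^L$, so the inequalities of Markov and Harris give $\Prob(\mathcal B_K,\ \ell(r)\le4e^L)\ge\varpi/2$. On $\mathcal B_K$ we have $s_k\le\sqrt{j_0}-S_k$. So the other conditions can fail only if, for some $k$, the set $r$ is inadmissible in cycle $k$, or $\xi_k<-\sqrt{\Delta_k}\log^2j_k$, or $S_{k+1}<-j_{k+1}^{0.51}$.

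For a given $k$ this has probability $O(j_k^{-9})$, the main contribution coming from two modes in one cell. It is independent of $\mathcal B(k+1,K;2j_{k+1})$, which contains $\mathcal B_K$ because $S_{k+1}\ge-j_{k+1}$. The total loss is thus at most $C\sum_kj_k^{-8}\varpi\le\varpi/4$.

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Let $G^{(k)}$ be the state of $F$ at time $j_k$:
\[
G^{(k)}_r=\prod_{p\text{ revealed}}(1+\omega_p)^{-1/2}\sum_d\sqrt{\omega_d}\,f(d)X_{d\cup r},
\]
where $d$ runs over multisets of revealed modes. By orthogonality, with $P$ the projection of cycle $k$,
\begin{equation}\label{G}
\E\|G_r^{(k+1)}\|^2\le C,\qquad\E\|(1-P)G_r^{(k+1)}\|^2\le Cj_k^{-9}.
\end{equation}
If $Y$ is supported on admissible sets, the mean of $\langle G^{(k+1)},Y[f]\rangle$ over the variables of cycle $k$ is $\langle G^{(k)},Y\rangle$.

Let $e_k\in\{0,1\}$ be independent coins with $\Prob(e_k=1)=\delta_k$, and put $H_k=\sum_{l<k}e_l\tau_l$. Then $\E H_k\le Cj_k^{0.499}\log^3j_k$. A Chernoff bound gives $\Prob(H_k>b_k)\le e^{-b_k/(2\tau_k)}\le j_k^{-20}$.

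We construct states $Y^{(k)}$ at time $j_k$ and numbers $v^{(k)}$. They depend on the future at time $j_k$, on the coins $(e_l)_{l<k}$ and on the revealed variables. The state $Y^{(k)}$ will be supported in the sector of the future and $(v^{(k)},s_k-H_k)$-good. Both objects will vanish unless the future is active and $H_k\le b_k$. We write $\Avg$ for the sum over the counts $N_l$, combined with the expectation over the $\gamma_l$ given the counts, and over the coins.

Put $Y_r^{(0)}=X_r^\circ/A$ if the future lies in $\mathcal G$ and $r$ is an admissible set of its sector with $\ell(r)\le4e^L$. Put $Y_r^{(0)}=0$ otherwise. On $\mathcal G$ let $v^{(0)}$ be the mass of the sector. By \eqref{hyp}, the matrices of a cell in $I_m$ have squared operator norms at most $Ae^{-m}\le e^{j_0-m-s_0}$, so this state is good. Clearly $\Avg v^{(0)}\le\varpi$, and by \eqref{start},
\[
\langle G^{(0)},\Avg Y^{(0)}\rangle\ge\varpi/(4A^3).
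\]

For the inductive step, fix an active future at time $j_{k+1}$, the variables revealed by time $j_k$, and coins with $H_k\le b_k$. By \eqref{depth}, Proposition~\ref{pr:cycle} applies with $s=s_{k+1}-H_k$ to the states $Y^{(k)}$, indexed by $(N_k,\gamma_k)$. Put $(Y^{(k+1)},v^{(k+1)})=(\Phi_{e_k},v_{e_k})$ if $H_{k+1}\le b_{k+1}$, and zero otherwise. By \eqref{active},
\[
\Avg v^{(k+1)}\le(1+j_k^{-0.02})\big(\Avg v^{(k)}+Cj_k^{-19}\varpi\big).
\]
There are $O(j^{0.01})$ cycles between $j$ and $2j$, so $\sum_kj_k^{-0.02}\le Cj_0^{-0.01}$. Hence $\Avg v^{(k)}\le2\varpi$ for all $k$ and all values of $f$.

The pairing $\E\langle G^{(k)},\Avg Y^{(k)}\rangle$ changes for three reasons: the error in Proposition~\ref{pr:cycle}, the component $(1-P)G^{(k+1)}$, and the discarded coins. By \eqref{G}, \eqref{active} and Cauchy--Schwarz, its change in cycle $k$ is at most
\[
C\big(j_k^{-10}+j_k^{-4.5}+j_k^{-10}\big)\sqrt{j_k\varpi}\,\sqrt\varpi\le Cj_k^{-4}\varpi .
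\]
For large $j_0$ we conclude that $\Rea\E\langle G^{(K)},\Avg Y^{(K)}\rangle\ge\varpi/(8A^3)$.

At time $L$ a state is a single vector of $H$, and $\Avg$ is the expectation over the coins. So $\|\Avg Y^{(K)}\|^2\le2\varpi$ everywhere. It follows that $\E\|G^{(K)}\|\ge c\sqrt\varpi\ge cL^{-1/4}$. Finally, $F=G^{(K)}\prod_p(1+\omega_p)^{1/2}$, and the product is at least $ce^{(L-j_0)/2}$ by \eqref{hyp}.
\end{proof}

\subsection{The twisted coefficients and the weighted sums}

In both deductions we isolate the largest part or prime factor, as in \cite{H20,NPS,SZ}. Both first moments are bounded below when $n$ or $x$ is bounded, as one sees by testing against a single term. So we take $n$ and $x$ large.

\begin{proof}[Proof of Theorem~\ref{th:hmc}]
Write $c_n[a]=Q+\sum_{k>n/2}\mathcal N_kQ_{n-k}/\sqrt k$, where $Q$ and the $Q_u$ depend only on the $\mathcal N_k$ with $k\le n/2$. Conditionally on these variables, the sum is a centred Gaussian. Hence
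\[
\E|c_n[a]|\ge cn^{-1/2}\,\E\Big(\sum_{u<n/2}|Q_u|^2\Big)^{1/2}.
\]
Choose $L$ with $4e^L<n/2\le4e^{L+1}$. Averaging over the $\mathcal N_k$ with $k\notin(e,e^L]$ sets them to zero and does not increase the right side.

Replace each remaining $\mathcal N_k$ by $M^{-1/2}\sum_{l\le M}f(k,l)$. Give the mode $(k,l)$ weight $1/(kM)$ and size $k$. Then \eqref{hyp} holds uniformly in $M$. Give the $u$-th basis vector position $u$. The vector $(Q_u)$ now has the form required in Theorem~\ref{th:main}. Indeed, the coefficient of a multiset $d$ with $\ell(d)<n/2$ is the $\ell(d)$-th basis vector times a value of $a$, divided by the factorials of the multiplicities in $d$. Its expected norm is therefore at least $c(A)\sqrt n(\log n)^{-1/4}$. Let $M\to\infty$, using the central limit theorem and the uniform bound on second moments.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:rmf}]
For primes $\sqrt x<q\le x$ put $Q_q=\sum_{n\le x/q}a(nq)f(n)$. Condition on the primes up to $\sqrt x$. Symmetry and Khintchine's inequality give
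\[
\E\Big|\sum_{n\le x}a(n)f(n)\Big|\ge c\,\E\Big(\sum_q|Q_q|^2\Big)^{1/2}.
\]
Choose $L$ with $12e^L\le\log x<12e^{L+1}$. The modes are the primes with $e<\log p\le e^L$, with $\omega_p=1/p$ and $\ell_p=\log p$. The estimates of Mertens and Chebyshev give \eqref{hyp}. Average over the other primes, and give the basis vector $\mathbf e_q$ position $\log(x/q)$. The vector $(Q_q)$ becomes $\sqrt{x/\log x}\,F$, where
\[
X_n=\Big(\frac{n\log x}x\Big)^{1/2}\sum_{\sqrt x<q\le x/n}a(nq)\,\mathbf e_q .
\]
By the prime number theorem, $\|X_n\|\le CA$ for all $n$, and $\|X_n^\circ\|\ge c$ for $n\le x^{1/3}$. Theorem~\ref{th:main} gives $\E\|F\|\ge c(A)\sqrt{\log x}\,(\log\log x)^{-1/4}$, which is the required bound.
\end{proof}

\end{document}
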